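\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\chr}{\operatorname{char}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main*}{Main Theorem}
\newtheorem*{module*}{Theorem on Module Structure}
\newtheorem*{young*}{Theorem on Young Subgroups}
\newtheorem*{cones*}{Theorem on Regular Cones}
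\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Ext modules of monomial ideals invariant under a reflection group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13D07, 13D45, 05E40, 20F55}
\keywords{Monomial ideals, Ext modules, local cohomology, toric rings, reflection groups}

\begin{abstract}
Let a finite reflection group $W$ act on a normal toric ring $R$ over any field. For $W$-invariant monomial ideals $J\subseteq I$ we compute $\Ext^j_R(I/J,\omega_R)$, together with its $R$-module structure and its $W$-action, from complexes having at most one basis element for each orbit of faces. This extends a theorem of Raicu, which treats the symmetric group acting on a polynomial ring and does not give the module structure. In that case we find a presentation of every module $\Ext^j_R(R/I,\omega_R)$. For a product of $r$ symmetric groups we express regularity and projective dimension through simplicial complexes on $r$ vertices. Finally, we prove that Raicu's decomposition holds in its original form for a group of symmetries of the cone of $R$ if and only if the group is transitive on flags of faces.
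\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $\kk$, and let the symmetric group $\Sn_n$ permute the variables of $S=\kk[e_1,\dots,e_n]$. Write $e^x=e_1^{x_1}\cdots e_n^{x_n}$ for $x\in\ZZ^n$, and let $\omega=S\cdot de_1\wedge\cdots\wedge de_n$ be the canonical module. For a non-zero $\Sn_n$-invariant monomial ideal $I$, the main theorem of Raicu \cite{R} gives, after a twist by $\omega$, isomorphisms
\begin{equation}\label{eq:raicu}
\Ext^{n-l}_S(S/I,\omega)\simeq\bigoplus_{z\in\mc Z_l(I)}\Ext^{n-l}_S(J_{z,l},\omega),\qquad 0\le l<n.
\end{equation}
Here the $J_{z,l}$ are Cohen--Macaulay modules that do not depend on $I$. The theorem also describes the kernels, images and cokernels of the maps induced by inclusions of ideals. It has two limitations: (\ref{eq:raicu}) forgets the $S$-module structure, and it requires the full symmetric group. In this paper we remove both, and we find all groups for which such a decomposition exists. We begin with the indexing sets.

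\begin{definition}\label{def:Z}
For $T\subseteq[n]=\{1,\dots,n\}$, let $I_T$ be obtained from $I$ by inverting $e_t$ for $t\in T$. We denote by $\mc Z_l(I)$ the set of partitions $z=(z_1\ge\cdots\ge z_n\ge0)$ such that
\[z_1=\cdots=z_{l+1}\quad\text{and}\quad e^z\in I_{[l+1]}\setminus I_{[l]},\]
ordered componentwise. A \defi{marked weight} is a pair $(u,T)$ with $u\in\ZZ^n$, $T\subseteq[n]$, $|T|=l+1$, and $u_t=\max(u)$ for all $t\in T$.
\end{definition}

The first half rephrases \cite[Definition~1.1]{R}. We write $\eps_i$ for the standard basis vectors, and $\eps_T=\sum_{t\in T}\eps_t$.

\begin{module*}
The module $\Ext^{n-l}_S(S/I,\omega)$ has the following presentation. There is a generator $\ang{u,T}$ of degree $-u$ for each marked weight with $u\in\Sn_n\cdot\mc Z_l(I)$, and for such $u$ there are the relations
\begin{align}
\textstyle\sum_{i}(-1)^i\ang{u,U\setminus\{t_i\}}&=0&&\text{if $u$ is maximal on }U=\{t_0<\cdots<t_{l+1}\},\tag{R1}\\
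e_i\cdot\ang{u,T}&=\ang{u-\eps_i,T}&&\text{if }i\notin T,\tag{R2}\\
e^{\eps_T}\cdot\ang{u,T}&=\ang{u-\eps_T,T}&&\text{if $u$ is maximal only on }T.\tag{R3}
\end{align}
A symbol that is not a generator is read as $0$. A permutation $\sigma$ sends $\ang{u,T}$ to $\pm\ang{\sigma u,\sigma T}$, with the sign of the reordering of $\sigma T$. The map induced by an inclusion $I\supseteq J\neq0$ sends each symbol to the symbol of the same name. Moreover:
\begin{enumerate}
\item[(a)] The minimal generators lie in the degrees $-u$, where $u$ is a permutation of a maximal element of $\mc Z_l(I)$. There are $\binom{m-1}{l}$ of them in degree $-u$, where $m$ is the number of maximal entries of $u$.
\item[(b)] The two sides of (\ref{eq:raicu}) are isomorphic $S$-modules if and only if $\mc Z_l(I)$ is an antichain.
\item[(c)] A degree preserving $\Sn_n$-equivariant isomorphism (\ref{eq:raicu}) exists for all $I$ and $l$ if and only if $\chr\kk=0$ or $\chr\kk\ge n$.
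\end{enumerate}
\end{module*}

Murai and Raicu \cite[Section~1]{MR} point out that the equivariance of (\ref{eq:raicu}) is an issue when $\kk[\Sn_n]$ is not semisimple. Part (c) gives the exact range in which it holds.

\begin{example}
Let $n=3$ and let $I$ be generated by the orbits of $e_1^2e_2e_3$ and $e_1^4e_2^2$. By \cite[Example~1.2]{R},
\[\mc Z_1(I)=\{(0,0,0),(1,1,0)\},\qquad\mc Z_0(I)=\{(1,1,1),(2,2,0),(3,2,0),(3,3,0)\}.\]
So $\Ext^2_S(S/I,\omega)$ has $3$ minimal generators, while the right side of (\ref{eq:raicu}) needs $5$. The module $\Ext^3_S(S/I,\omega)$ is the direct sum of two submodules, with $1$ and $3$ minimal generators.
\end{example}

\noindent{\bf Products of symmetric groups.} Cut $[n]$ into consecutive blocks of sizes $n_1,\dots,n_r\geq 1$, and suppose that $I$ is only invariant under $\Sn_{n_1}\times\cdots\times\Sn_{n_r}$. For $m\in\ZZ^r$ with $0\le m_i\le n_i$, let $F(m)\subseteq[n]$ consist of the first $m_i$ indices of block $i$, for all $i$. We call $(z,l)\in\ZZ^n\times\ZZ^r$ \defi{admissible} if for each $i$ we have $0\le l_i<n_i$, the vector $z$ is non-increasing on block $i$, and its first $l_i+1$ entries in that block are equal. Such a pair determines a simplicial complex
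\[\Delta_{z,l}(I)=\{T\subseteq[r]: e^z\notin I_{F(l+\eps_T)}\}.\]
We write $|z|$ for the sum of the entries of $z$. As usual, $\widetilde H_{-1}(\{\emptyset\})=\kk$ and the void complex is acyclic.

\begin{young*}
If $I\ne0$ is a monomial ideal invariant under $\Sn_{n_1}\times\cdots\times\Sn_{n_r}$, then
\[\reg(I)=\max\{|z|+|l|+q+2\}\quad\text{and}\quad\pdim(I)=\max\{n-|l|-q-2\},\]
where the maxima run over admissible $(z,l)$ and integers $q$ with $\widetilde H_q(\Delta_{z,l}(I);\kk)\ne0$. It suffices to take $-1\le z_i<d$, where $d$ is the largest exponent in a minimal generator of $I$.

If $r\le5$, then $\reg(I)$, $\pdim(I)$ and the Hilbert functions of all $\Ext^j_S(I,\omega)$ are independent of $\kk$. If $r\ge6$, then for any block sizes there is an invariant $I$ for which $\pdim(I)$ depends on $\kk$.
\end{young*}

For $r=1$ the only complex with homology is $\{\emptyset\}$, and one gets the formulas of \cite{R}. For $r=n$ the ideal is an arbitrary monomial ideal, and the formulas follow from that of Takayama \cite{T}.

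\smallskip
\noindent{\bf Toric rings.} Let $L$ be a lattice of rank $n\geq1$, and let $C$ be a pointed rational polyhedral cone of dimension $n$ in $V=L\otimes\RR$. Put $Q=C\cap L$ and $R=\kk[Q]$, and let $\omega$ be the canonical module of $R$. A \defi{flag} is a maximal chain of faces of $C$. Every group $\Gamma$ of automorphisms of $Q$ is finite, since it permutes the primitive generators of the rays. The next definition isolates the form of Raicu's theorem.

\begin{definition}\label{def:dec}
The group $\Gamma$ has the \defi{decomposition property} if to each $\Gamma$-invariant monomial ideal $I\subseteq R$ one can assign a finite set $\mc M(I)$ of finitely generated $L$-graded modules, so that the following holds. For all $I\supseteq J$ and all $j$, the kernel, image and cokernel of
\[\Ext^j_R(R/I,\omega)\longrightarrow\Ext^j_R(R/J,\omega)\]
are isomorphic as $L$-graded vector spaces to $\bigoplus_M\Ext^j_R(M,\omega)$, where $M$ runs over $\mc M(I)\setminus\mc M(J)$, $\mc M(I)\cap\mc M(J)$ and $\mc M(J)\setminus\mc M(I)$ respectively.
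\end{definition}

\begin{cones*}
A group $\Gamma$ of automorphisms of $Q$ has the decomposition property if and only if it is transitive on flags. In that case the members of $\mc M(I)$ can be taken to be explicit equivariant Cohen--Macaulay modules, the isomorphisms can be taken to be equivariant when $|\Gamma|$ is invertible in $\kk$, and $R/I$ is sequentially Cohen--Macaulay for every invariant monomial ideal $I$.
\end{cones*}

Thus the decomposition extends to the Veronese subrings of $S$ with the action of $\Sn_n$, and to the Segre ring of $(\mathbb P^1)^m$ with the action of the hyperoctahedral group. It also extends to the cones over cross-polytopes, the hexagon and the $24$-cell. It fails for every proper subgroup of $\Sn_n$ acting on $S$.

\medskip
The three theorems rest on one computation, which is valid for every group $W$ of automorphisms of $Q$ generated by reflections. Let $M=I/J$ be a quotient of $W$-invariant monomial ideals. To a set $D$ of simple reflections and a weight $b\in L$ we attach an explicit complex $K_{D,b}(M)$, which has at most one basis element for each $W$-orbit of faces of $C$. We write $\Des(w)$ for the descent set of $w\in W$.

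\begin{main*}
Over any field, and for every dominant $a\in L$, there is an isomorphism
\[\Ext^{n-j}_R(M,\omega)_{-a}\simeq\bigoplus_{w\in W}H_j\bigl(K_{\Des(w),\,w^{-1}a}(M)\bigr),\]
natural in $M$. Under these isomorphisms, both the $R$-module structure and the $W$-action are given by integer matrices that do not depend on $C$ or $M$. They are the matrices of the regular representation of $W$ in its descent basis.
\end{main*}

Theorem~\ref{thm:main} is the detailed version, and it also identifies the representations that occur.

\smallskip
\noindent{\bf Earlier work.} The closest work after \cite{R} is \cite{MR}. It computes the Tor groups of $\Sn_n$-invariant monomial ideals from small simplicial complexes, and derives from them the formulas of \cite{R} for regularity and projective dimension. We start from Ishida's complex \cite{I}. The descent basis and the descent representations come from Solomon \cite{So} and Davis \cite{D}. Davis, and later Davis, Dymara, Januszkiewicz and Okun \cite{DDJO}, used them to split and to filter the homology of a space with a reflection group action. Proposition~\ref{prop:split} is a polyhedral variant of their splitting. The complexes that compute $\Ext$ are not $W$-stable, and the new point is that the splitting restricts to all of them at once (Lemma~\ref{lem:key}). For $\Sn_n$, this is related to the description of the homology of shifted complexes by Bj\"orner and Kalai \cite{BK}. Dominant faces are familiar from the cross-section lattices of reductive monoids \cite{Ren}.

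\medskip
\noindent{\bf Organization.} Section~\ref{sec:prelim} collects background on toric rings and reflection groups. Section~\ref{sec:main} proves the Main Theorem and the Theorem on Young Subgroups. The Theorem on Regular Cones is proved in Section~\ref{sec:cones}, and the Theorem on Module Structure in Section~\ref{sec:module}.

\section{Preliminaries}\label{sec:prelim}

In this section we express $\Ext$ in terms of the faces of $C$, recall the descent basis, and describe how a reflection group acts on faces.

\subsection{Ext modules over toric rings}\label{subsec:toric}

We write $e^x$ for the monomial of $\kk[L]$ with exponent $x$. For a face $F$ of $C$, let $x_F$ be the sum of the primitive generators of its rays. This is a point in the relative interior of $F$. Let $\RR F$ be the span of $F$, and let $\mf p_F$ be the monomial prime with $R/\mf p_F=\kk[F\cap L]$. We set
\[R_F=R[e^{-x_F}]=\kk[(C+\RR F)\cap L],\qquad I_F=I\cdot R_F.\]

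Choose an orientation $[F]$ of each face. Let $\mc C$ be the complex of free abelian groups with basis the $[F]$, placed in degree $\dim F$, and with differential $\partial[F]=\sum(F:F')[F']$. The sum is over the facets $F'$ of $F$, and $(F:F')=\pm1$ is the incidence number. Automorphisms of $Q$ act on $\mc C$. For a monomial ideal $I$ and $a\in L$, the set
\[\mc F_a(I)=\{F: e^a\notin I_F\}\]
is closed under passing to faces, so it spans a subcomplex $\mc C_a(I)\subseteq\mc C$.

Let $\mf m$ be the maximal monomial ideal. Ishida's theorem says that the complex with terms $\bigoplus_{\dim F=j}M\otimes_R R_F$, and maps given by the incidence numbers, has cohomology $H^j_{\mf m}(M)$ \cite[Theorem~6.2.5]{BH}. The ring $R$ is Cohen--Macaulay \cite[Theorem~6.3.5]{BH}. We take $\omega$ to be the graded dual of $H^n_{\mf m}(R)$, so that by local duality $\Ext^{n-j}_R(M,\omega)$ is the graded dual of $H^j_{\mf m}(M)$. For monomial ideals $J\subseteq I$ this gives
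\begin{equation}\label{eq:ishida}
\Ext^{n-j}_R(I/J,\omega)_{-a}=H_j\bigl(\kk\otimes(\mc C_a(J)/\mc C_a(I))\bigr).
\end{equation}
Multiplication by monomials, and the maps coming from inclusions of ideals, are induced by the identity of $\mc C$. Both identifications above are canonical isomorphisms of universal $\delta$-functors. Hence an automorphism of $Q$ that preserves $I$ and $J$ acts on (\ref{eq:ishida}) through its action on $\mc C$.

We will use two standard facts about a finitely generated $L$-graded module $M$.
\begin{enumerate}
\item[(E1)] The module $\Ext^{n-j}_R(M,\omega)$ has dimension at most $j$, and it is zero for $j>\dim M$. A prime of dimension $j$ lies in its support if and only if it is associated to $M$.
\item[(E2)] If $\dim M=l$, then $M$ contains a shifted copy of $\kk[F\cap L]$ for some face $F$ of dimension $l$. The degrees of $M$ lie in finitely many affine subspaces of dimension at most $l$.
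\end{enumerate}
The first follows from local duality over the localizations of $R$, and the second from graded associated primes and prime filtrations.

\subsection{The descent basis}

Let $W$ be a group of automorphisms of $Q$ generated by reflections of $V$. Fix an invariant inner product and a closed chamber $V^+$, whose points are called \defi{dominant}. Fix also a point $\rho$ in the interior of $V^+$. Let $\Sigma$ be the set of simple reflections, with simple roots $\alpha_s$. For $D\subseteq\Sigma$, let $W_D$ be the subgroup generated by $D$. We set
\[\Des(w)=\{s\in\Sigma: w\alpha_s\text{ is a negative root}\},\qquad\Sigma_b=\{s\in\Sigma:\ang{b,\alpha_s}=0\}.\]
The following facts are in \cite[Chapter~1]{H}.
\begin{enumerate}
\item[(W1)] Each left coset of $W_D$ has a unique shortest element $w'$, and $\Des(w'u)\cap D=\Des(u)$ for $u\in W_D$. In $W_D$, only the longest element has descent set $D$, and only the identity has no descents. We have $W_D\cap W_{D'}=W_{D\cap D'}$.
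\item[(W2)] Each $W_D$-orbit contains exactly one $b$ with $\ang{b,\alpha_s}\ge0$ for all $s\in D$. Its stabilizer in $W_D$ is $W_{D\cap\Sigma_b}$. For $u\in W_D$, the vector $b-ub$ is a non-negative combination of the $\alpha_s$ with $s\in D$.
\end{enumerate}
In $\ZZ[W]$ we consider the elements
\[y_D=\sum_{u\in W_D}\sgn(u)\,u\qquad\text{and}\qquad\xi_w=w\cdot y_{\Des(w)}.\]

\begin{lemma}[compare {\cite[Section~3]{DDJO}}]\label{lem:basis}
The $\xi_w$ form a basis of $\ZZ[W]$. Those with $\Des(w)\supseteq D$ form a basis of $\ZZ[W]y_D$.
\end{lemma}

\begin{proof}
The element $w$ is the longest in $wW_{\Des(w)}$, so $\xi_w-w$ is a combination of shorter elements. This proves the first claim. If $\Des(w)\supseteq D$, then $y_{\Des(w)}$, and hence $\xi_w$, lies in $\ZZ[W]y_D$. By (W1) there are $|W/W_D|$ such $w$, which is the rank of $\ZZ[W]y_D$. Since these $\xi_w$ span a direct summand of $\ZZ[W]$, they span $\ZZ[W]y_D$.
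\end{proof}

We call $(\xi_w)$ the \defi{descent basis}. For $\sigma\in W$ we define integers $c_{vw}(\sigma)$ by
\begin{equation}\label{eq:c}
\sigma\cdot\xi_w=\sum_{v\in W}c_{vw}(\sigma)\,\xi_v.
\end{equation}
By Lemma~\ref{lem:basis}, $c_{vw}(\sigma)\ne0$ implies $\Des(v)\supseteq\Des(w)$. For $D\subseteq\Pi\subseteq\Sigma$, Solomon's \defi{descent representation} of $W_\Pi$ is
\[\mc S^\Pi_D=\kk[W_\Pi]y_D\Big/\sum_{D\subsetneq D'\subseteq\Pi}\kk[W_\Pi]y_{D'}.\]
It has as a basis the $\xi_u$ with $u\in W_\Pi$ and $\Des(u)=D$, so it is not zero.

Let $G=\operatorname{Spec}\kk[L]\rtimes W$. A $G$-representation is an $L$-graded vector space with a compatible action of $W$. We say that $b\in L$ and $D\subseteq\Sigma$ are \defi{compatible} if $\ang{b,\alpha_s}\le0$ for $s\in D$ and $\ang{b,\alpha_s}\ge0$ for $s\notin D$. For example, $w^{-1}a$ and $\Des(w)$ are compatible whenever $a$ is dominant. A compatible pair defines a non-zero $G$-representation
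\[\mc V_{b,D}=\kk[W]\otimes_{\kk[W_{\Sigma_b}]}\mc S^{\Sigma_b}_{D\cap\Sigma_b},\qquad\deg(w\otimes x)=-wb.\]

\subsection{Dominant faces}

A face $F$ is \defi{dominant} if $x_F$ is dominant. Each $W$-orbit of faces contains exactly one dominant face. For dominant $F$ we put
\[A(F)=\{s\in\Sigma:\alpha_s\in\RR F\},\qquad B(F)=\{s\in\Sigma:\alpha_s\perp\RR F\}.\]
The groups $W_{A(F)}$ and $W_{B(F)}$ commute and preserve $F=C\cap\RR F$. The first acts on $[F]$ by the sign character, and the second acts trivially. We say that $F$ has \defi{type $D$} if it is dominant, $A(F)\subseteq D$, and $B(F)\cap D=\emptyset$. A face may have several types.

\begin{lemma}\label{lem:faces}
Let $F$ be a dominant face.
\begin{enumerate}
\item The stabilizer of $F$ is $W_{A(F)}\times W_{B(F)}$.
\item If $s\in\Sigma\setminus B(F)$, then $-\alpha_s\in C+\RR F$.
\item Every face of $F$ is conjugate under $W_{A(F)}$ to a dominant face.
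\item The stabilizer in $W_{A(F)}$ of a dominant facet $F'$ of $F$ is $W_{A(F')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of $F$ is that of $x_F$, so it is generated by simple reflections. A reflection preserving $\RR F$ has its root in $\RR F$ or in $(\RR F)^\perp$. This gives (1).

Claim (2) is clear for $s\in A(F)$. If $s\notin A(F)\cup B(F)$, then $\ang{x_F,\alpha_s}>0$ by (1). So $-\alpha_s$ is a positive multiple of $sx_F-x_F\in C+\RR F$.

A reflection $s\notin A(F)\cup B(F)$ fixes no point in the relative interior of $F$, since it does not preserve $F$. Hence $\ang{-,\alpha_s}\ge0$ on $F$ for all $s\notin A(F)$. Now (3) follows from (W2) with $D=A(F)$.

For (4), note that $A(F')\subseteq A(F)$. An element of $A(F)\cap B(F')$ would exchange the two sides of $\RR F'$ in $\RR F$, so it could not preserve $F$. Thus $A(F)\cap B(F')=\emptyset$, and we conclude by (1) and (W1).
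\end{proof}

Applying (3) from the top down shows that every flag is conjugate to a flag of dominant faces.

\section{Ext modules for $W$-invariant monomial ideals}\label{sec:main}

This section contains the proof of the Main Theorem. Let $J\subseteq I\subseteq R$ be $W$-invariant monomial ideals, and let $M=I/J$.

For $D\subseteq\Sigma$, let $K_D$ be the free abelian group on the faces of type $D$, graded by dimension. We set $\partial[F]=\sum(F:F')[F']$, summing over the facets of $F$ that have type $D$. Proposition~\ref{prop:split} shows that this is a complex. For $b\in L$, let $K_{D,b}(M)$ be the subquotient of $\kk\otimes K_D$ with basis
\[\{[F]: F\text{ has type }D\text{ and }e^b\in I_F\setminus J_F\}.\]
Between any two such complexes we have a linear map $\iota$. It sends $[F]$ to $[F]$ if this is a basis element of the target, and to $0$ otherwise.

\begin{theorem}\label{thm:main}
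Write $\mc E=\Ext^{n-j}_R(M,\omega)$.
\begin{enumerate}
\item For every dominant $a\in L$ there is an isomorphism
\[\mc E_{-a}\simeq\bigoplus_{w\in W}H_j\bigl(K_{\Des(w),\,w^{-1}a}(M)\bigr).\]
If $I'\subseteq I$ and $J'\subseteq J\cap I'$ are invariant monomial ideals, then the map induced by $I'/J'\to I/J$ is the direct sum of the maps $H_j(\iota)$.
\item Let $a,a'$ be dominant, let $\sigma\in W$, and suppose that $x=\sigma a-a'\in Q$. The map
\[\mc E_{-a}\longrightarrow\mc E_{-a'},\qquad\eta\longmapsto e^x\cdot\sigma(\eta),\]
has component $c_{vw}(\sigma)\cdot H_j(\iota)$ from the summand $w$ to the summand $v$. Here $\iota$ is a chain map whenever $c_{vw}(\sigma)\ne0$.
\item In each $W$-orbit of degrees, the $G$-representation $\mc E$ has a finite filtration, natural in $M$, such that
\[\operatorname{gr}\mc E\simeq\bigoplus_{(b,D)\text{ compatible}}\mc V_{b,D}\otimes_\kk H_j\bigl(K_{D,b}(M)\bigr).\]
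Here $G$ acts trivially on the second factor. The filtration splits if $|W|$ is invertible in $\kk$.
\end{enumerate}
\end{theorem}

Every degree is conjugate to $-a$ for a dominant $a$. Therefore (1) and (2) determine $\mc E$ as a $G$-equivariant $R$-module.

We first split the complex $\mc C$. For $w\in W$ and a dominant face $F$ with $A(F)\subseteq\Des(w)$, we define
\begin{equation}\label{eq:Phi}
\Phi(w,F)=\frac{\xi_w\cdot[F]}{|W_{A(F)}|}=\sum_{u\in W_{\Des(w)}/W_{A(F)}}\sgn(u)\,wu[F]\ \in\ \mc C.
\end{equation}
If some $s\in B(F)$ lies in $\Des(w)$, then $\xi_w\in\ZZ[W](1-s)$, and so $\Phi(w,F)=0$.

\begin{proposition}\label{prop:split}
The elements $\Phi(w,F)$ with $F$ of type $\Des(w)$ form a basis of $\mc C$. They define an isomorphism of complexes $\bigoplus_{w\in W}K_{\Des(w)}\simeq\mc C$.
\end{proposition}

\begin{proof}
By (W1), each left coset of $W_{A(F)}\times W_{B(F)}$ contains exactly one $w$ such that $F$ has type $\Des(w)$. So $(w,F)\mapsto wF$ is a bijection from the pairs in the statement to the faces of $C$.

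Fix such a pair and let $D=\Des(w)$. The stabilizer of $F$ in $W_D$ is $W_{A(F)}$. If $u\in W_D\setminus W_{A(F)}$, then by (W2) the vector $x_F-ux_F$ is a non-zero, non-negative combination of the $\alpha_s$ with $s\in D$. These roots satisfy $\ang{w\alpha_s,\rho}<0$, so
\[\ang{x_{wuF},\rho}>\ang{x_{wF},\rho}.\]
Thus $\Phi(w,F)$ is $\pm[wF]$ plus a combination of faces $H$ with larger $\ang{x_H,\rho}$. By triangularity these elements form a basis.

The group $W_{A(F)}$ acts on $\partial[F]$ by the sign character. By Lemma~\ref{lem:faces}(3) and (4), this forces
\[\partial[F]=\sum_{F'}(F:F')\,\frac{y_{A(F)}\cdot[F']}{|W_{A(F')}|},\]
where $F'$ runs over the dominant facets of $F$. Since $\xi_w\,y_{A(F)}=|W_{A(F)}|\,\xi_w$, we obtain
\[\partial\Phi(w,F)=\sum_{F'}(F:F')\,\Phi(w,F').\]
The terms in which $F'$ does not have type $D$ vanish, and what remains is the differential of $K_D$.
\end{proof}

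The next lemma shows that this one basis is adapted to all invariant ideals and all dominant weights.

\begin{lemma}\label{lem:key}
Let $I$ be a $W$-invariant monomial ideal and let $a\in L$ be dominant. Then $\mc C_a(I)$ is spanned by the basis elements $\Phi(w,F)$ with $e^{w^{-1}a}\notin I_F$.
\end{lemma}

\begin{proof}
By invariance, the condition says that $wF\in\mc F_a(I)$. So the number of these elements is the rank of $\mc C_a(I)$. They span a direct summand of $\mc C$, so it suffices to show that they lie in $\mc C_a(I)$.

Let $b=w^{-1}a$, $D=\Des(w)$ and $u\in W_D$. Applying (W2) to $-b$, we see that $b-u^{-1}b$ is a non-negative combination of the vectors $-\alpha_s$ with $s\in D$. Since $D\cap B(F)=\emptyset$, Lemma~\ref{lem:faces}(2) gives
\[b-u^{-1}b\in(C+\RR F)\cap L.\]
Hence $e^b$ is an $R_F$-multiple of $e^{u^{-1}b}$. If $e^b\notin I_F$, it follows that $e^{u^{-1}b}\notin I_F$, that is, $wuF\in\mc F_a(I)$. So every face that appears in (\ref{eq:Phi}) lies in $\mc F_a(I)$.
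\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:key}, the quotient $\mc C_a(J)/\mc C_a(I)$ has a basis consisting of the $\Phi(w,F)$ with $F$ of type $\Des(w)$ and $e^{w^{-1}a}\in I_F\setminus J_F$. Part (1) now follows from (\ref{eq:ishida}) and Proposition~\ref{prop:split}, because the elements $\Phi(w,F)$ do not depend on the ideals.

The map in (2) is induced by the action of $\sigma$ on $\mc C$. By (\ref{eq:c}),
\[\sigma\cdot\Phi(w,F)=\sum_v c_{vw}(\sigma)\,\Phi(v,F).\]
Only $v$ with $\Des(v)\supseteq\Des(w)\supseteq A(F)$ occur, so each $\Phi(v,F)$ is either zero or a basis element. If $\Phi(w,F)\in\mc C_a(J)$, then the sum lies in $\mc C_{a'}(J)$, and by Lemma~\ref{lem:key} so does each of its terms. A term with $c_{vw}(\sigma)\neq0$ survives modulo $\mc C_{a'}(I)$ exactly when $[F]$ is a basis element of $K_{\Des(v),v^{-1}a'}(M)$. So the $(v,w)$ component of our chain map is $c_{vw}(\sigma)\cdot\iota$. This holds over $\ZZ$, where the complexes are torsion free. Therefore $\iota$ is a chain map if $c_{vw}(\sigma)\ne0$.

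For (3), fix a dominant $a$ with stabilizer $W_a$, and put $h(w)=\ang{w^{-1}a,\rho}$. Let $b=w^{-1}a$ and $D=\Des(w)$. By (W2) we have $h(wu)\ge h(w)$ for $u\in W_D$, with equality exactly when $u\in W_{D\cap\Sigma_b}$. So for each $t$, the elements $w$ with $h(w)\ge t$ and the elements $\xi_w$ with $h(w)\ge t$ span the same subspace of $\kk[W]$. These subspaces are left $W_a$-submodules. Their successive quotients are direct sums of the modules $\kk[X_b]$, where
\[X_b=\{w\in W: wb=a\},\qquad b\in Wa.\]
The class of $\xi_w$ in $\kk[X_b]$ is $w\,y_{D\cap\Sigma_b}$.

The set $X_b$ is a union of left cosets of $W_{\Sigma_b}$. Write $w=w'u$, with $w'$ shortest in its coset and $u\in W_{\Sigma_b}$. Then $\Des(u)=D\cap\Sigma_b$, so the class of $\xi_w$ is $w'\xi_u$. The set $D\setminus\Sigma_b=\{s:\ang{b,\alpha_s}<0\}$ depends only on $b$. Now apply Lemma~\ref{lem:basis} to $W_{\Sigma_b}$. The classes of the $\xi_v$ with $v\in X_b$ and $\Des(v)\supseteq D$ span the $W_a$-submodule $\kk[X_b]\,y_{D\cap\Sigma_b}$. Its quotient by the classes with $\Des(v)\supsetneq D$ is
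\[\kk[X_b]\otimes_{\kk[W_{\Sigma_b}]}\mc S^{\Sigma_b}_{D\cap\Sigma_b}=(\mc V_{b,D})_{-a}.\]
Every compatible pair $(b,D)$ with $b\in Wa$ occurs in this way.

Order these pairs so that $(\ang{b,\rho},|D|)$ weakly increases lexicographically. We have shown that over $\kk$ the matrices $(c_{vw}(\sigma))$, for $\sigma\in W_a$, are block triangular with diagonal blocks $(\mc V_{b,D})_{-a}$. On a diagonal block $\iota$ is the identity. Part (2) with $a'=a$ therefore gives a $W_a$-stable filtration of $\mc E_{-a}$ with the required quotients, whose terms are sums of summands in (1). Inducing from $W_a$ to $W$ gives the filtration in (3). By Maschke's theorem it splits as soon as $|W_a|$ is invertible in $\kk$.
\end{proof}

\subsection{The proof of the Theorem on Young Subgroups}

Let $R=S$ and $W=\Sn_{n_1}\times\cdots\times\Sn_{n_r}$, and identify faces with subsets of $[n]$. The dominant faces are the $F(m)$. Number the simple reflections of block $i$ by $1,\dots,n_i-1$. Those in $A(F(m))$ have number less than $m_i$, and those in $B(F(m))$ have number greater than $m_i$.

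It follows that $K_D=0$ unless $D$ consists of the first $l_i$ simple reflections of each block $i$, for some $0\le l_i<n_i$. In that case the faces of type $D$ are the $F(l+\eps_T)$ with $T\subseteq[r]$. Up to the signs of the basis elements, $K_D$ is then the augmented chain complex of the simplex on $[r]$, with $T$ in degree $|l|+|T|$. This complex is exact. Defining $\Delta_{b,l}(I)$ for any $b$ by the formula in the Introduction, we get
\[H_j(K_{D,b}(I))\simeq\widetilde H_{j-|l|-2}(\Delta_{b,l}(I);\kk).\]

By Theorem~\ref{thm:main}(3), $\reg(I)$ and $\pdim(I)$ are the maxima of $|b|+j$ and of $n-j$ over the compatible $(b,D)$ and the $j$ for which this group is non-zero. Compatibility means that the entries of $b$ in block $i$ weakly increase up to position $l_i+1$ and weakly decrease afterwards. The complex $\Delta_{b,l}(I)$ does not depend on the first $l_i$ entries of block $i$. We may raise these to the value in position $l_i+1$, which gives an admissible pair. This proves the two formulas.

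Raising all negative entries to $-1$ does not change the complex either. If the largest entry in block $i$ is at least $d$, then the complex is void or is a cone with apex $i$. This gives the stated range for $z$.

A simplicial complex on at most five vertices is a simplex or a subcomplex of a $3$-sphere. Its integral homology is therefore torsion free, which proves the claim for $r\le5$. For $r\ge6$, take the Stanley--Reisner ideal of the six-vertex triangulation of $\RR\mathbb P^2$. Its quotient ring is Cohen--Macaulay exactly when $\chr\kk\ne2$ \cite[Section~5.3]{BH}. Replace its $i$-th variable by the product of the variables in block $i$. This flat base change preserves the projective dimension and produces an invariant ideal.\qed

\section{Regular cones}\label{sec:cones}

We now prove the Theorem on Regular Cones, one implication in each subsection. The inner product is taken to be $\Gamma$-invariant.

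\subsection{Flag-transitive groups}\label{subsec:suff}

Suppose that $\Gamma$ is transitive on flags. For a flag $F_0\subset\cdots\subset F_n$, the vectors $x_{F_1},\dots,x_{F_n}$ form a basis of $V$. For $0<i<n$, exactly one other flag differs from it only in position $i$. An element of $\Gamma$ taking the first flag to the second fixes $x_{F_j}$ for $j\ne i$, so it is a reflection $s_i$. Any two flags are joined by such steps, and only the identity fixes a flag. Hence $\Gamma=W$ is generated by reflections.

The dominant faces form a single flag, which we denote by $F_0\subset\cdots\subset F_n$. The simplicial cone spanned by the $x_{F_j}$ lies in $V^+$ and its translates cover $C$, so it equals $C\cap V^+$. Looking near the interior point $x_C$, we see that $\Sigma=\{s_1,\dots,s_{n-1}\}$. Moreover $\ang{x_{F_j},\alpha_{s_i}}$ is positive for $j=i$ and zero otherwise. It follows that
\[A(F_l)=\{s_i:i<l\},\qquad B(F_l)=\{s_i:i>l\}.\]
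Thus $K_D=0$ unless $D=D_l:=\{s_1,\dots,s_l\}$ for some $0\le l<n$. The complex $K_{D_l}$ has two terms, with $\partial[F_{l+1}]=\pm[F_l]$.

Let $\pi_l:L\to L/(L\cap\RR F_l)$ be the projection. We partially order its target by declaring $y\le z$ if $z-y\in\pi_l(Q)$. Put $\mc P_l=\pi_l(Q\cap V^+)$, and for an invariant monomial ideal $I\ne0$ put
\[\mc Z_l(I)=\{\pi_l(x): x\in Q\cap V^+,\ e^x\in I_{F_{l+1}}\setminus I_{F_l}\}\subseteq\mc P_l.\]
The condition on $e^x$ depends only on $\pi_l(x)$.

\begin{proposition}\label{prop:basis}
For dominant $a$ and $0\leq l<n$, the space $\Ext^{n-l}_R(R/I,\omega)_{-a}$ has as a basis the classes of the $\Phi(w,F_l)$ with
\[\Des(w)=D_l\quad\text{and}\quad\pi_l(w^{-1}a)\in\mc Z_l(I).\]
The map induced by $I\supseteq J\ne0$ sends such a class to the basis element of the same name if $\pi_l(w^{-1}a)\in\mc Z_l(J)$, and to zero otherwise. The sets $\mc Z_l(I)$ are finite.
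\end{proposition}

\begin{proof}
Let $b$ be compatible with $D_l$. Suppose that $[F_{l+1}]$ is the only basis element of $K_{D_l,b}(R/I)$. Then $e^b\in R_{F_{l+1}}\setminus R_{F_l}$, and $l+1<n$ because $I_C=R_C$. So $K_{D_l,b}(R)$ has homology in degree $l+1$. By Theorem~\ref{thm:main}(3) we get $\Ext^{n-l-1}_R(R,\omega)\ne0$, which is absurd.

Hence $K_{D_l,b}(R/I)$ has homology exactly when $[F_l]$ is its only basis element. This means that $e^b\in R_{F_l}$ and $e^b\in I_{F_{l+1}}\setminus I_{F_l}$. If $e^b\in R_{F_l}$, then $b+N(x_{F_1}+\cdots+x_{F_l})\in Q\cap V^+$ for $N\gg0$. So the condition is equivalent to $\pi_l(b)\in\mc Z_l(I)$. The first two claims now follow from Theorem~\ref{thm:main}(1).

For $z\in\mc Z_l(I)$, the $b\in\pi_l^{-1}(z)$ that are compatible with $D_l$ are Zariski dense in a translate of $\RR F_l$. Their negatives are degrees of $\Ext^{n-l}_R(R/I,\omega)$. By (E1) and (E2), only finitely many translates can occur.
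\end{proof}

Write $x^+$ for the dominant conjugate of $x$. We have
\begin{equation}\label{eq:fold}
x'-x\in C\ \Longrightarrow\ (x')^+-x^+\in C.
\end{equation}
To see this, cut the segment from $x$ to $x'$ into pieces that lie in closed chambers. On each piece, passing to the dominant conjugate is given by one element of $W$, and that element preserves $C$.

For $z\in\mc P_l$, let $I'$ be spanned by the $e^x\in R$ with $\pi_l(x^+)\not<z$, and let $I''$ be spanned by those with $\pi_l(x^+)\not\le z$. By (\ref{eq:fold}) these are invariant ideals. We define
\[J_{z,l}=I'/I''.\]
For dominant $x\in Q$, the vectors $x+Nx_{F_m}$ with $N\geq0$ are dominant. Hence $e^x\in I''_{F_m}$ always holds for $m>l$, while for $m\le l$ it holds exactly when $\pi_l(x)\not\le z$. The same argument applies to $I'$. Both ideals are therefore non-zero and have $\mc Z_m=\emptyset$ for $m\ne l$, and
\[\mc Z_l(I')=\{y\in\mc P_l:y<z\},\qquad\mc Z_l(I'')=\{y\in\mc P_l:y\le z\}.\]
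By Proposition~\ref{prop:basis}, the long exact sequence of $0\to J_{z,l}\to R/I''\to R/I'\to0$ reduces to
\begin{equation}\label{eq:J}
0\to\Ext^{n-l}_R(R/I',\omega)\to\Ext^{n-l}_R(R/I'',\omega)\to\Ext^{n-l}_R(J_{z,l},\omega)\to0.
\end{equation}
So $J_{z,l}$ is Cohen--Macaulay of dimension $l$. In degree $-a$, the last term has as a basis the $\Phi(w,F_l)$ with $\Des(w)=D_l$ and $\pi_l(w^{-1}a)=z$.

Set $\mc M(I)=\{J_{z,l}:0\le l<n,\ z\in\mc Z_l(I)\}$ for $I\ne0$, and $\mc M(0)=\{R\}$. Proposition~\ref{prop:basis} now gives the decomposition property. Consider the filtration of Theorem~\ref{thm:main}(3) on the two sides of any isomorphism in Definition~\ref{def:dec}. Both have the same factors $\mc V_{b,D}$. So the isomorphism can be made equivariant in the degrees $-Wa$ whenever $|W_a|$ is invertible in $\kk$.

Finally let $I\ne0$, and let $I^{:p}$ be spanned by the $e^x\in R$ with $e^{x^+}\in I_{F_p}$. By (\ref{eq:fold}) we get a chain of invariant ideals
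\[I=I^{:0}\subseteq I^{:1}\subseteq\cdots\subseteq I^{:n}=R.\]
For dominant $x\in Q$, we have $e^x\in(I^{:p})_{F_m}$ if and only if $e^x\in I_{F_{\max(m,p)}}$. So $\mc Z_l(I^{:p})$ equals $\mc Z_l(I)$ for $l\ge p$, and it is empty for $l<p$. By Proposition~\ref{prop:basis}, $\Ext^{j}_R(I^{:(p+1)}/I^{:p},\omega)=0$ for $j\ne n-p$. Thus $I^{:(p+1)}/I^{:p}$ is zero or Cohen--Macaulay of dimension $p$, and $R/I$ is sequentially Cohen--Macaulay. For $\Sn_n$ this last deduction is in \cite[Section~3.3]{R}, where it is attributed to Murai.

\subsection{Flag-transitivity is necessary}

Now let $\Gamma$ be any group with the decomposition property.

\begin{lemma}\label{lem:sum}
Let $0<l<n$. Let $I_1,I_2$ be $\Gamma$-invariant monomial ideals all of whose associated primes have dimension $l$. Then $I_1+I_2$ has no associated prime of dimension $l-1$.
\end{lemma}

\begin{proof}
Write $M^\dagger=\Ext^{n-l}_R(M,\omega)$, and consider only invariant ideals $I$ with $\dim R/I\le l$. By (E1), the members of $\mc M(I)$ have dimension at most $l$. Let $\mc M_l(I)$ consist of those of dimension $l$. Then the Hilbert function of $(R/I)^\dagger$ is the sum of those of the $M^\dagger$ with $M\in\mc M_l(I)$, and each such $M^\dagger$ has dimension $l$. For $I\supseteq J$ the map $(R/I)^\dagger\to(R/J)^\dagger$ is injective, so $\mc M_l(I)\subseteq\mc M_l(J)$.

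We claim that $\mc M_l(I_1)\cap\mc M_l(I_2)=\mc M_l(I_1+I_2)$. Let $M$ belong to the left side. By (E2) there are a face $F$ of dimension $l$ and $a\in L$ such that $M^\dagger$ is non-zero in the degrees $-a+Nx_F$ for all $N\ge0$. Take $N\gg0$. Then $e^{a-Nx_F}\in R_H$ forces $H\supseteq F$, while $(R/I)_H=0$ for $H\supsetneq F$. By (\ref{eq:ishida}), the dimension of $(R/I)^\dagger$ in degree $-a+Nx_F$ is $1$ if $e^a\in R_F\setminus I_F$, and $0$ otherwise. It is $1$ for $I_1$ and $I_2$, hence also for $I_1+I_2$. So some member of $\mc M_l(I_1+I_2)\subseteq\mc M_l(I_1)$ contributes to this degree. Only one member of $\mc M_l(I_1)$ does so, namely $M$. This proves the claim.

Let $Y$ be the cokernel of the last map in the exact sequence
\[0\to(R/(I_1+I_2))^\dagger\to(R/I_1)^\dagger\oplus(R/I_2)^\dagger\to(R/(I_1\cap I_2))^\dagger.\]
By the claim, the Hilbert function of $Y$ is the sum of those of the $M^\dagger$, for $M$ in
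\[\mc M_l(I_1\cap I_2)\setminus\bigl(\mc M_l(I_1)\cup\mc M_l(I_2)\bigr).\]
But $Y$ embeds in $\Ext^{n-l+1}_R(R/(I_1+I_2),\omega)$, so $\dim Y<l$. By (E2) the sum is empty, and $Y=0$. Hence $\Ext^{n-l+1}_R(R/(I_1+I_2),\omega)$ embeds in $\Ext^{n-l+1}_R(R/I_1\oplus R/I_2,\omega)$, and (E1) finishes the proof.
\end{proof}

Let $W$ be the subgroup generated by all reflections in $\Gamma$; it may be trivial. Let $\Omega$ be the stabilizer in $\Gamma$ of a chamber $V^+$ of $W$. Then $\Gamma=W\Omega$ and $W\cap\Omega=1$. If there is one dominant face of each dimension, then $W$ is transitive on flags and we are done. We assume otherwise, and reach a contradiction by finding a reflection in $\Omega$.

Let $l$ be the least dimension with two dominant faces, so that $0<l<n$. The dominant faces of smaller dimension form a chain. Its largest member $E$ has dimension $l-1$ and lies in every dominant face of dimension $l$. The group $\Omega$ preserves the chain, so it fixes $\RR E$ pointwise.

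For a face $H$, let $\delta_H$ be the sum of the primitive integral linear forms, non-negative on $C$, that define the facets containing $H$. On $C+\RR H$ the form $\delta_H$ is non-negative, with zero set $\RR H$. Also $\delta_{\gamma H}(\gamma x)=\delta_H(x)$ for $\gamma\in\Gamma$. If $F$ is dominant, then $\delta_F(\alpha_s)\le0$ for all $s\in\Sigma$. Indeed, this value is $0$ when $s$ preserves $F$, and otherwise Lemma~\ref{lem:faces}(2) applies. By (W2), it follows that $\delta_{wF}(a)\ge\delta_F(a)$ for dominant $a$ and $w\in W$.

So on $C\cap V^+$, the function $\mu=\min_{\dim H=l}\delta_H$ is the minimum over the dominant $H$ alone. It vanishes at $x_H$ for each dominant $H$ of dimension $l$, so it is not equal to any one $\delta_F$. Two of its domains of linearity must therefore meet along a wall. This gives dominant faces $F\ne F'$ of dimension $l$, and a rational cone $\Theta\subseteq C\cap V^+$ of dimension $n-1$, with
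\[\delta_F=\delta_{F'}=\mu\quad\text{on }\Theta.\]

\begin{lemma}\label{lem:tau}
For each $a\in\Theta\cap L$ there is $\tau\in\Omega$ with $\tau F'=F$ and $\tau a-a\in\RR F$.
\end{lemma}

\begin{proof}
Let $\mf q$ be the ideal spanned by the $e^x\in R$ with $a-x\notin C+\RR F$. It is proper. Modulo $\mf q$, the monomials with exponent in $F$ are non-zerodivisors and all others are nilpotent. So $\mf q$ is $\mf p_F$-primary. Let $I_1=\bigcap_{\gamma\in\Gamma}\gamma\mf q$, and define $I_2$ in the same way using $F'$.

Since $E\subseteq F\cap F'$, no monomial $e^{a+Nx_E}$ lies in $I_1+I_2$. So the monomial ideal $(I_1+I_2):e^a$ is contained in $\mf p_E$, and it has a minimal prime $\mf p_H$ with $H\supseteq E$. This prime is associated to $I_1+I_2$, so $\dim H=l$ by Lemma~\ref{lem:sum}.

No monomial $e^{a+Nx_H}$ lies in $I_1$. Hence some $\gamma\in\Gamma$ satisfies
\[a-\gamma a-N\gamma x_H\in C+\RR F\]
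for infinitely many $N\geq0$. Applying $\delta_F$ shows that $\gamma x_H\in F$. Thus $\gamma H=F$ and $a-\gamma a\in C+\RR F$. But
\[\delta_F(a-\gamma a)=\mu(a)-\delta_H(a)\le0,\]
so $a-\gamma a\in\RR F$. Likewise there is $\gamma'$ with $\gamma'H=F'$ and $a-\gamma'a\in\RR F'$. Then $\theta=\gamma(\gamma')^{-1}$ satisfies $\theta F'=F$ and $\theta a-a\in\RR F$.

Write $\theta=w\tau$ with $w\in W$ and $\tau\in\Omega$. The face $\tau F'$ is dominant and $W$-conjugate to $F$. So $\tau F'=F$ and $w\in W_{A(F)}\times W_{B(F)}$. The group $W_{A(F)}$ acts trivially on $(\RR F)^\perp$. Therefore the projections of $a$ and $\tau a$ to $(\RR F)^\perp$ are conjugate under $W_{B(F)}$. Both pair non-negatively with $\alpha_s$ for $s\in B(F)$, so they are equal by (W2).
\end{proof}

The group $\Omega$ is finite and $\Theta\cap L$ is Zariski dense in the hyperplane $\RR\Theta$. So a single $\tau\in\Omega$ satisfies $\tau F'=F$ and $(\tau-1)(\RR\Theta)\subseteq\RR F$. Since $\tau$ fixes $\RR E$ pointwise and preserves $\delta_E$, the image of $\tau-1$ lies in $(\RR E)^\perp\cap\ker\delta_E$. As $\RR F\cap\ker\delta_E=\RR E$, we conclude that $\tau$ fixes the hyperplane $\RR\Theta$ pointwise. It is not the identity, because $F\ne F'$. So $\tau$ is a reflection, contradicting $W\cap\Omega=1$. This completes the proof of the Theorem on Regular Cones.\qed

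\section{The module structure for the symmetric group}\label{sec:module}

In this last section we prove the Theorem on Module Structure. We apply Section~\ref{subsec:suff} with $R=S$, $W=\Sn_n$ and $F_l=[l]$. An element of $\mc P_l$ is a partition $(z_{l+1},\dots,z_n)$, which we extend by setting $z_1=\cdots=z_{l+1}$. Then $\mc Z_l(I)$ is the poset of Definition~\ref{def:Z}. The module $J_{z,l}$ has as its monomial basis the $e^x$ with $x^+_i=z_i$ for $i>l$, so it is the module of the same name in \cite{R}. We orient each face $T\subseteq[n]$ by the increasing order.

\subsection{The presentation}

Let $\mc N$ be the module presented in the theorem. If $(u,T)$ indexes a generator, then $e^u\notin I_{T\setminus\{t\}}$ for all $t\in T$, by symmetry. So $\partial[T]$ is a cycle in $\mc C_u(I)$. We define
\[\varphi:\mc N\longrightarrow\Ext^{n-l}_S(S/I,\omega)\]
by sending $\ang{u,T}$ to the class of $\partial[T]$ in degree $-u$.

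Relation (R1) is respected because $\partial^2[U]=0$. Multiplication by monomials is induced by the identity of $\mc C$, so (R2) and (R3) are respected when the symbol $\ang{u',T}$ on the right is a generator. If it is not a generator, we must show that the class of $\partial[T]$ in degree $-u'$ is zero. If $u'\ge0$, then $e^{u'}\notin I_T$, since we still have $e^{u'}\notin I_{T\setminus\{t\}}$. So $\partial[T]$ is a boundary in $\mc C_{u'}(I)$. If $u'$ has a negative entry, then it has one outside $T\setminus\{t\}$ for each $t\in T$, because $u'_t$ is maximal. So $\partial[T]\in\mc C_{u'}(S)$. In both cases the class is zero, and $\varphi$ is well defined.

The map $\varphi$ is equivariant for the stated action. It is also compatible with inclusions $I\supseteq J$: if a generator for $I$ is not a generator for $J$, then $e^u\notin J_T$, and $\partial[T]$ becomes a boundary. It remains to show that $\varphi$ is bijective in degree $-a$ for dominant $a$.

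We have $\Des(w)=D_l$ exactly when $w(1)>\cdots>w(l+1)<\cdots<w(n)$. Such $w$ correspond, via $T=w([l+1])$, to the sets $T$ of size $l+1$ that contain $1$. For them $\Phi(w,F_{l+1})=\pm[T]$, and so $\Phi(w,F_l)=\pm\partial[T]$. Let $a^T$ be obtained from $a$ by raising the entries in $T$ to $a_1$. Then $\pi_l(w^{-1}a)$ is the partition $(a^T)^+$. By Proposition~\ref{prop:basis}, $\varphi$ sends the elements
\begin{equation}\label{eq:std}
e^{a^T-a}\ang{a^T,T},\qquad 1\in T,\quad(a^T)^+\in\mc Z_l(I),
\end{equation}
to a basis. So it suffices to prove that they span $\mc N_{-a}$.

Consider an element $e^{u-a}\ang{u,T}$ with $u\ge a$. We argue by induction on $|u|$. If $u_i>a_i$ for some $i\notin T$, then (R2) lowers $|u|$. So we may assume that $u=a$ outside $T$. There are three cases.
\begin{itemize}
\item If $\max(u)>a_1$, then $u$ is maximal only on $T$, and $e^{\eps_T}$ divides $e^{u-a}$. So (R3) lowers $|u|$.
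\item If $\max(u)=a_1$ and $1\in T$, then the element is one of (\ref{eq:std}).
\item If $\max(u)=a_1$ and $1\notin T$, then (R1) with $U=T\cup\{1\}$ writes it as a combination of elements $e^{u-a}\ang{u,T'}$ with $1\in T'$. Each of these is one of (\ref{eq:std}), or can be lowered by (R2).
\end{itemize}
Hence $\varphi$ is an isomorphism.

\subsection{Minimal generators and splitting}

(a) Suppose that $z\in\mc Z_l(I)$ is not maximal. An element of $\mc P_l$ lying between two elements of $\mc Z_l(I)$ belongs to $\mc Z_l(I)$. So $\mc Z_l(I)$ contains a cover of $z$ in $\mc P_l$. This cover is either $z+\eps_i$ with $i>l+1$ and $z_i<z_1$, or $z+\eps_{[l+1]}$. Accordingly, each generator $\ang{z,T}$ equals $e_i\ang{z+\eps_i,T}$ or $e^{\eps_T}\ang{z+\eps_T,T}$. It therefore lies in $\mf m\mc N$.

If $z$ is maximal, then no relation (R2) or (R3) has degree $-z$. So $(\mc N/\mf m\mc N)_{-z}$ is the cokernel of the boundary map $\bigwedge^{l+2}\kk^m\to\bigwedge^{l+1}\kk^m$, which has dimension $\binom{m-1}{l}$.

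(b) By (\ref{eq:J}), the module $\Ext^{n-l}_S(J_{z,l},\omega)$ has the same presentation, with $\{z\}$ in place of $\mc Z_l(I)$. If $\mc Z_l(I)$ is an antichain, then the right sides of (R2) and (R3) vanish, and $\mc N$ is the direct sum of these modules. Otherwise, the count in (a) shows that the direct sum needs more generators than $\mc N$.

(c) Suppose that $\chr\kk=0$ or $\chr\kk\ge n$. If $a$ is not constant, then $|W_a|$ is invertible in $\kk$, and Section~\ref{subsec:suff} gives an equivariant isomorphism in the degrees $-Wa$. If $a$ is constant, then the filtrations in degree $-a$ have at most the one factor $\mc V_{a,D_l}$, so there is nothing to split.

Now suppose that $\chr\kk=p$ with $0<p<n$. Let $I=(e_i^2e_j^2:i\ne j)$ and $l=1$. Then $\mc Z_1(I)$ consists of $0$ and the partitions $\eps_{[m]}$ with $2\le m\le n$. Take $a=\eps_{[p]}$, and let $\sigma$ be the cycle $(1\,2\,\cdots\,p)$. By (\ref{eq:ishida}), the left side of (\ref{eq:raicu}) in degree $-a$ is the space $Y$ of vectors in $\kk^n$ with coordinate sum zero. In $Y$ we have
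\[(\sigma-1)^{p-1}(\eps_1-\eps_n)=\eps_1+\cdots+\eps_p\ne0.\]
By (\ref{eq:J}) and (\ref{eq:std}), two summands on the right side contribute to this degree. The one for $z=\eps_{[p]}$ is the subspace $Y'$ spanned by the $\eps_i-\eps_1$ with $2\le i\le p$. It has dimension $p-1$, and $\sigma$ acts on it unipotently. The one for $z=\eps_{[p+1]}$ is $Y/Y'$, on which $\sigma$ acts trivially. So $(\sigma-1)^{p-1}$ annihilates the right side in degree $-a$, and no equivariant isomorphism exists.\qed

\end{document}
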